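\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{quest}{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bdry}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tight}{\mathrm{Tight}}

\begin{document}

\title{On tight contact structures and the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Giroux--Honda classification of tight contact structures on lens spaces and solid tori, by running the Euclidean algorithm on a Legendrian core curve.

\medskip\noindent
{\bf AMS Classification:} 57K33; 53D10.\quad
{\bf Keywords:} Tight contact structure, lens space, rational unknot, stabilization.
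\end{abstract}

\section{Introduction}

A contact structure on a 3--manifold is {\it overtwisted} when some Legendrian knot bounds an embedded disk that induces its contact framing, and is {\it tight} otherwise. Bennequin \cite{B} found the first tight examples. Eliashberg showed that overtwisted structures are governed by homotopy theory \cite{E89}, and that $S^3$ has only one tight structure \cite{E92}. After partial results of Etnyre \cite{Et}, the tight structures on lens spaces were classified independently by Giroux \cite{Gi00} and Honda \cite{H}.

Both proofs pass through $T^2\times I$. Giroux brings the family of characteristic foliations on the parallel tori into a normal form. Honda (see also the lectures \cite{H2}) develops a calculus of edge-rounding and bypass attachment, uses it to cut a solid torus into basic slices along a path in the Farey graph, classifies these slices, and shows that some of them can be shuffled.

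Our aim is a proof of the lens space theorem which needs none of these steps. We follow a single Legendrian knot, a core of the lens space, and assign to it two coprime positive integers $(p,t)$. A contact surgery changes $p$ by $t$, and a stabilization changes $t$ by $p$. We show, by moving one arc in a convex disk, that the knot is a stabilization whenever $t>p$. The Euclidean algorithm then leads to the standard unknot in $S^3$, and the theorem follows by counting the ways back. No convex torus appears in this argument. The classification on solid tori is a corollary.

Several ingredients are borrowed. Simplifying a Legendrian unknot along a spanning disk is the method of Eliashberg and Fraser \cite{EF}, and Etnyre \cite{Et} studied lens spaces through a disk wrapping around a transverse core. That an outermost dividing curve signals a destabilization is an idea of Etnyre and Honda \cite{EH,H}. Ding and Geiges \cite{DG} built tight solid tori by alternating stabilizations and Legendrian surgeries, and appealed to Honda's theorem to see that all of them arise. Legendrian cores of lens spaces are classified in \cite{BE,GO,Min}, again by means of the Giroux--Honda theorems, so the statement of our key Proposition \ref{destab} is a known consequence of those theorems. What we add is a direct proof of it, and the observation that the classification follows from it.

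\medskip\noindent
{\bf Note}\quad We prove Theorems 2.1 and 2.3 of \cite{H} in full, using no result from \cite{H} or \cite{Gi00}. The classification on $T^2\times I$ is not needed and is not reproved.

\section{Statements of results}

Manifolds and knots are oriented, contact structures are positive and cooriented, and contact maps preserve coorientations. For coprime integers $p>q>0$ we write
$$\frac pq=[a_0,\dots,a_k]=a_0-\cfrac{1}{a_1-\cfrac{1}{\cdots-\cfrac{1}{a_k}}},\qquad a_i\geq 2 .$$
In the notation of \cite{H}, $a_i=-r_i$.

\subsection{Lens spaces}

Let $L(p,q)$ be the result of $(-p/q)$--surgery on the unknot.

\begin{thm}[Giroux, Honda]\label{lens}
The number of isotopy classes of tight contact structures on $L(p,q)$ is $(a_0-1)(a_1-1)\cdots(a_k-1)$. Each class arises from Legendrian surgery on a link in the standard $S^3$, and so is holomorphically fillable.
\end{thm}

\subsection{Solid tori}

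Identify the oriented boundary of $V=S^1\times D^2$ with $\R^2/\Z^2$ so that the meridian is $m=(1,0)$. Here we also allow $p=q=1$, with the expansion $[1]$.

\begin{thm}[Giroux, Honda]\label{solid}
Let $\mathcal F$ be a singular foliation on $\bdry V$ divided by two curves of slope $-p/q$. Up to isotopy rel boundary, $V$ has $(a_0-1)\cdots(a_{k-1}-1)\,a_k$ tight contact structures with characteristic foliation $\mathcal F$.
\end{thm}

\subsection{Strategy of proof}

A Legendrian knot $K$ has a meridian $\mu$, which links it positively, and a longitude $\lambda$ given by the contact framing. Let $p,t$ be coprime positive integers. We say that $K$, in a closed connected contact manifold $(M,\xi)$, is a {\it core of type $(p,t)$} if
\begin{enumerate}
\item the exterior of $K$ is a solid torus with meridian $p\lambda+t\mu$, and
\item $\xi$ is tight on $M\setminus K$.
\end{enumerate}
For example, an unknot in the standard $S^3$ with $tb=-t$ has type $(1,t)$. Let $\K(p,t)$ be the set of such triples $(M,\xi,K)$, up to contactomorphism of pairs. In Section \ref{cores} we prove three facts:
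\begin{itemize}
\item $\K(p,t)$ and $\K(p+t,t)$ are in bijection (Proposition \ref{reglue});
\item if $t>p$, a core of type $(p,t)$ is a stabilization of one of type $(p,t-p)$ (Proposition \ref{destab});
\item $\K(1,1)$ has one element (Proposition \ref{base}).
\end{itemize}
A knot can be stabilized $n$ times in at most $n+1$ ways, so these facts bound $|\K(p,t)|$ from above. In Section \ref{counting} we check that the usual Legendrian surgeries attain the bound.

\section{Preliminaries}

\subsection{Legendrian knots}

Give $\R^3$ the contact form $dz-y\,dx$. A {\it Darboux box} is a contact embedding of a closed coordinate box centered at the origin. We use the following elementary facts; see \cite[Sections 2.5, 2.6, 3.3]{Ge} for the first two and \cite{FT,DG2} for the third.

\begin{enumerate}
\item[(L1)] Every knot is isotopic to a Legendrian knot. Legendrian isotopies extend to ambient contact isotopies. In a connected manifold, any two contact embeddings of the same box differ by an ambient contact isotopy.

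\item[(L2)] Let $J=(\R/2\pi\Z)\times\R^2$, with contact form $dz-y\,d\theta$ and zero section $K_0$. The dilations of the $(y,z)$--plane are contactomorphisms. Fix a tube $N$ around $K_0$ whose boundary is transverse to them. Every Legendrian knot $K$ is the image of $K_0$ under a contact embedding of $N$, and this {\it standard neighborhood} is unique up to an ambient contact isotopy preserving $K$.

(For uniqueness, conjugation by dilations deforms a germ of a contactomorphism of $(J,K_0)$ to a fiberwise linear one. The linear ones are the lifts of the maps $(\theta,z)\mapsto(f(\theta),g(\theta)z)$ with $f',g>0$, and these form a connected group.)

\item[(L3)] The {\it stabilizations} $S_\pm K$ are obtained by inserting a zigzag in the front of a straight segment of $K$ inside a Darboux box. The zigzag can be shrunk into any neighborhood of a point of $K$. Up to Legendrian isotopy the result depends only on $K$ and the sign, and $S_+S_-K=S_-S_+K$. Stabilization preserves the smooth knot type and replaces $\lambda$ by $\lambda-\mu$.
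\end{enumerate}

The only classification result we need is the following.

\begin{thm}[Eliashberg \cite{E92}]\label{sphere}
Every tight contact structure on $S^3$ is contactomorphic to the standard one.
\end{thm}

\subsection{Convexity}

Let $\xi=\ker\alpha$, let $F$ be an orientable surface, and put $\beta=\alpha|_F$. Any function $u$ on $F$ is the restriction of $\alpha(v)$ for some contact vector field $v$, and then
$$i_v(\alpha\wedge d\alpha)|_F=\Omega(u):=u\,d\beta+\beta\wedge du .$$
Thus $F$ is {\it convex}, that is, transverse to a contact vector field, exactly when some $\Omega(u)$ is an area form.

\begin{thm}[Giroux \cite{Gi91}]\label{generic}
A $C^\infty$--small perturbation of a closed orientable surface makes its characteristic foliation Morse--Smale. A closed orientable surface with Morse--Smale characteristic foliation is convex.
\end{thm}

Suppose that $F$ is compact and $\Omega=\Omega(u)$ is an area form. Give $F\times\R$ the contact form $\beta+u\,ds$. The flow of $v$ identifies $F\times(-\delta,\delta)$, for small $\delta$, with a thickening of $F$. The {\it dividing set} $\Gamma=\{u=0\}$ is a 1--manifold transverse to $\ker\beta$. Away from $\Gamma$ the contact structure is $\ker(\eta+ds)$, where
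$$\eta=\beta/u,\qquad d\eta=\Omega/u^2 .$$
Near an interior point of $\Gamma$ write $\beta=g\,dz$ with $g>0$, and set $y=-u/g$ and $x=s$. Then $(y,z)$ are coordinates on $F$, and $\beta+u\,ds=g(dz-y\,dx)$. We call a small coordinate rectangle $Q$ centered at this point a {\it chart}. Thus $Q\times\R$ is a union of Darboux boxes.

\begin{lemma}[Stretching, cf.\ \cite{Gi91}]\label{stretch}
If $\bdry F$ is a union of Legendrian arcs, then for every $\delta>0$ there is a contact embedding $F\times\R\to F\times(-\delta,\delta)$ which is the identity on $F\times\{0\}$.
\end{lemma}

\begin{proof}
Define a vector field $Z$ by $i_Z\Omega=u\beta$. It lies in $\ker\beta$ and vanishes where $\beta$ does, so it is tangent to $\bdry F$ and its flow $Z^r$ is complete. It also vanishes on $\Gamma$. Off $\Gamma$ we have $i_Zd\eta=\eta$, so $\eta(Z)=0$ and $(Z^r)^*\eta=e^r\eta$. With $g(s)=\delta\tanh(s/\delta)$, the map
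$$(P,s)\mapsto\bigl(Z^{\log g'(s)}(P),\,g(s)\bigr)$$
pulls $\eta+ds$ back to $g'(s)(\eta+ds)$. By continuity it is contact along $\Gamma\times\R$ too.
\end{proof}

\subsection{Legendrian lifts}

Let $c\subset F$ be an embedded closed curve or a properly embedded arc. Call $c$ {\it admissible} if it is tangent to $\ker\beta$ wherever it meets $\Gamma$. At such a point $u|_c$ has a simple zero and $\beta|_c$ vanishes. Hence $\eta|_c$ extends smoothly over all of $c$, and depends smoothly on parameters. Solving $ds=-\eta$ lifts $c$ to an embedded Legendrian curve in $F\times\R$, unique up to translation (compare \cite{ER}). The lift ends at its initial height exactly when
$$I(c):=\int_c\eta$$
is zero.

A {\it finger} for $c$ is an embedded arc in the interior of $F$ which meets $\Gamma$ only at its two endpoints and meets $c$ only at one interior point, all transversely. Pushing $c$ along a finger lets us adjust $I(c)$ at will.

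\begin{lemma}[Finger moves]\label{finger}
Let $c$ be an admissible curve with a finger $\kappa$. There is a family of admissible curves $c_r$, $-1<r<1$, with $c_0=c$, agreeing with $c$ outside an arbitrarily thin strip along $\kappa$, with the following properties.
\begin{enumerate}
\item The function $r\mapsto I(c_r)$ is a diffeomorphism onto $\R$.
\item Suppose that $c$ is Legendrian. Let $h$ be the final map of an isotopy of $F$ which preserves $\Gamma$ and is supported in the interior, and assume that $h(c)$ is admissible. Then $I(h(c_r))=0$ for a unique $r$, and $c\times\{0\}$ is Legendrian isotopic in $F\times\R$ to a lift of $h(c_r)$. If $c$ is an arc, the isotopy is fixed near its ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a strip $[-1,1]^2$ around $\kappa=\{0\}\times[-1,1]$ which meets $\Gamma$ in its top and bottom sides and meets $c$ in $[-1,1]\times\{0\}$. Let $b\colon[-1,1]\to[0,1]$ be a bump function equal to $1$ near $0$. Form $c_r$ by replacing this segment of $c$ with the graph of $rb$. By Stokes' theorem, $I(c_r)-I(c)$ is the signed $d\eta$--area under the graph. The area form $d\eta=\Omega/u^2$ is not integrable near any point of $\Gamma$, and (1) follows.

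Let $h_\sigma$, $\sigma\in[0,1]$, be the isotopy in (2). The lines transverse to $\Gamma$ at a point form a contractible set. So, after shearing along $\Gamma$ near the crossing points, we may assume that every $h_\sigma(c)$ is admissible. The argument for (1) shows that $r\mapsto I(h_\sigma(c_r))$ is a diffeomorphism onto $\R$ for each $\sigma$. Its zero $r(\sigma)$ is smooth in $\sigma$, and $r(0)=0$. Now lift the curves $h_\sigma(c_{r(\sigma)})$, starting at height $0$. If $c$ is an arc, the lifts stay at height $0$ near both ends, since $\eta|_c=0$ and $I=0$.
\end{proof}

\section{Reduction of Legendrian cores}\label{cores}

\subsection{Regluing}

The first move is contact $(\pm1)$--surgery, as in \cite{DG}. We write it in a form which visibly leaves the knot complement unchanged.

\begin{prop}\label{reglue}
There is a bijection $\K(p,t)\to\K(p+t,t)$.
\end{prop}

\begin{proof}
On $J\setminus K_0$ put $(y,z)=e^\rho(\sin\psi,\cos\psi)$. The contact structure is the kernel of $\cos\psi\,d\rho-\sin\psi\,(d\theta+d\psi)$, and this form is preserved by
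$$(\theta,\rho,\psi)\mapsto(\theta+\psi+\sin\psi\cos\psi,\ \rho+\sin^2\psi,\ \psi).$$
This map commutes with dilations, fixes the class $\lambda$, and sends $\mu$ to $\mu\pm\lambda$. Let $\Theta$ be the map or its inverse, whichever sends $\mu$ to $\mu-\lambda$.

Given $(M,\xi,K)$, choose a standard neighborhood, delete $K$, and glue in a thin tube around $K_0$ by means of $\Theta$. By (L2) the result is well-defined up to contactomorphism. The new knot has the same complement as $K$, longitude $\lambda$, and meridian $\mu'=\mu-\lambda$. Its type is $(p+t,t)$, because $p\lambda+t\mu=(p+t)\lambda+t\mu'$. Regluing by $\Theta^{-1}$ is the inverse operation.
\end{proof}

\subsection{The spanning disk}

Let $K$ be a core of type $(p,t)$, and set $T=2\pi t/p$. By (L2) and a dilation, we may identify a neighborhood of $K$ with
$$\{(w,\phi)\in\C\times\R : |w|\leq 3\}\,\big/\,(w,\phi)\sim(e^{-iT}w,\phi+T),$$
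where $K=\{w=0\}$ is oriented by $\phi$ and, writing $w=X+iY$,
$$\alpha=\mathrm{Re}(e^{i\phi}dw)=\cos\phi\,dX-\sin\phi\,dY .$$
Take a function $f$ supported in $(1,3)$ with $f(X)=X-2$ near $2$. For small $\eps>0$ consider the immersed annulus
$$A=\{\,Y=\eps f(X)\sin2\phi,\quad -\tfrac12\leq X\leq3,\quad \phi\in\R/2\pi t\Z\,\}.$$
The circle $X=0$ covers $K$ with degree $p$. The part $X>0$ is embedded, since $p$ and $t$ are coprime. The function $e^{i\phi}w$ is constant along a contact longitude and winds $t$ times along the circle $X=3$. This circle therefore represents $p\lambda+t\mu$, and we can cap it smoothly with a meridian disk of the exterior. Call the resulting immersed disk $D$.

Let $D_a\subset D$ be the subdisk bounded by the circle $X=a$. For $a>0$ it is embedded in $M\setminus K$. The segments $\cos\phi=0$ cut the collar $-\frac12\leq X\leq1$ into $2t$ {\it rectangles}, each with Legendrian sides. Convexity of $D$ will refer to the contact structure pulled back to a thickening of $D$.

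The next lemma is an instance of the theory of convex surfaces with Legendrian boundary, due to Kanda \cite{K} and Honda \cite[Section 3.1]{H}. We derive it from the closed case.

\begin{lemma}\label{convex}
After a small perturbation in the interior of $D_2$, the disk $D$ is convex. If $F\subset D$ is a compact region which is bounded by Legendrian arcs and is embedded in $M$, then its inclusion extends to a contact embedding $F\times\R\to M$ meeting $K$ only in $(F\cap\bdry D_0)\times\{0\}$.
\end{lemma}

\begin{proof}
The characteristic foliation of $A$ is directed by
$$\cos\phi\,(1-2\eps f'\sin^2\phi)\,\bdry_\phi+2\eps f\sin\phi\cos2\phi\;\bdry_X .$$
The circle $\bdry D_2$ is invariant. Its singular points are the points $\sin\phi=\pm1$, where the eigenvalues are $\mp(1-2\eps)$ and $\mp2\eps$. So they are sinks and sources.

Extend $D_1$ to an embedded sphere $S$. Some closed neighborhood $O$ of $\bdry D_2$ in $S$ lies in the union of the basins of these sinks and sources, and this persists under small perturbations. Perturb $S$ to a Morse--Smale sphere $S'$, and then damp the perturbation inside $O$ so that it vanishes near $\bdry D_2$. On the resulting sphere, all closed leaves, all saddle connections, and all singular points off $\bdry D_2$ avoid $O$, and hence belong to $S'$. By the Poincar\'e--Bendixson theorem this sphere is also Morse--Smale. We keep only the part of the perturbation inside $D_2$. Theorem \ref{generic} gives a function $u_2$ on $D_2$ for which $\Omega(u_2)$ is an area form.

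The contact vector field $\bdry_Y$ is transverse to $A$, and gives such a function $u_1$ on the unperturbed part of $A$. Choose the sign of $u_2$ so that the orientations agree. Let $\chi(X)$ rise from $0$ to $1$ on a short interval just to the right of $X=2$, and put $u=(1-\chi)u_1+\chi u_2$. Then
$$\Omega(u)=(1-\chi)\Omega(u_1)+\chi\Omega(u_2)+(u_2-u_1)\chi'\,\beta\wedge dX .$$
Here $\beta\wedge dX=O(X-2)$. Since $\int dX/(X-2)$ diverges, we can make $(X-2)\chi'$ uniformly as small as we wish. Then $\Omega(u)$ is an area form on $D$.

We now have a contact immersion $D\times[-\delta,\delta]\to M$. For small $\delta$ it is injective on $F\times[-\delta,\delta]$, and the preimage of $K$ is just the circle $\bdry D_0\times\{0\}$. Lemma \ref{stretch} completes the proof.
\end{proof}

\begin{lemma}\label{chords}
The dividing set $\Gamma$ of $D$ meets each rectangle in a single arc, which is a graph over the $X$--interval. It has no closed components, and so consists of $t$ arcs.
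\end{lemma}

\begin{proof}
On the collar, $\beta=\cos\phi\,dX$ and $\Omega=(u\sin\phi+u_\phi\cos\phi)\,dX\wedge d\phi$. Hence $u$ has alternating signs on the segments $\cos\phi=0$, and between them $u/\cos\phi$ is strictly monotone in $\phi$. This proves the first claim.

The second is the easy half of Giroux's criterion. Closed components would lie in $D_1$. Choose one that is enclosed by no other, and let $c$ be a parallel curve just outside it. A path from this component to an arc component gives a finger for $c$ in $D_1$. By Lemma \ref{finger}(1), some $c_r$ lifts to a Legendrian knot in $D_1\times\R\subset M\setminus K$. This knot bounds a disk which is a graph over the disk bounded by $c_r$. The field $\bdry_s$ is transverse to the graph. It is also transverse to $\xi$ along the knot, since $c_r$ misses $\Gamma$. The two framings thus agree, contradicting the tightness of $M\setminus K$.
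\end{proof}

\subsection{Destabilization}

\begin{prop}\label{destab}
If $t>p$, then every core $K\subset(M,\xi)$ of type $(p,t)$ is Legendrian isotopic to $S_+K'$ or $S_-K'$ for some core $K'\subset(M,\xi)$ of type $(p,t-p)$.
\end{prop}

\begin{proof}
{\bf Step 1}\quad We find an embedded piece of $D$ to work in. Choose an outermost arc $\gamma$ of $\Gamma\cap D_0$, cutting off a half-disk $B\subset D_0$ which meets $\Gamma$ only in $\gamma$. The ends of $\gamma$ lie in two adjacent rectangles. Their union $R$ has $\phi$--length $2\pi$, and $2\pi<T$ {\it because $t>p$}. Therefore $R$ is embedded in $M$, and so is $F=D_1\cup R$. By Lemma \ref{convex} we may regard $F\times\R$ as a subset of $M$. It meets $K$ in the single arc $c=R\cap\bdry D_0$, which crosses $\Gamma$ exactly at the two ends of $\gamma$. The half-disk $B$ lies in the interior of $F$.

Since $t\geq2$, the region of $D_0\setminus\Gamma$ across $\gamma$ from $B$ borders a second arc of $\Gamma$. Start on that arc inside $D_1$, run through the region to a point near $\gamma$, follow $\gamma$ into $R$, cross $c$, and stop on the continuation of $\gamma$ beyond $c$. This path is a finger for $c$ which misses $B$. Choose a thin strip along it, and a disk neighborhood $W$ of $B$ which misses the strip and meets each of $\Gamma$ and $c$ in one arc.

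\medskip\noindent
{\bf Step 2}\quad We describe a model zigzag. Take a chart $Q\subset W$ centered at a point of $\gamma$. Using the symmetry $(x,y,z)\mapsto(-x,-y,z)$, assume that $y<0$ on the side of $B$. Let $b\geq0$ be an even bump function on $\R$, with $b'<0$ wherever $b>0$ on the positive axis, scaled so that $\int b^2=\int b$. Then $b(0)>1$, so $g=1-b$ has exactly two zeros, both simple, and $\int_0^{\pm\infty}(g^2-g)=0$. Consider the Legendrian curve
$$\zeta(\tau)=\Bigl(\eps\int_0^\tau g,\ \ \eps g(\tau),\ \ \eps^2\int_0^\tau g^2\Bigr),\qquad\tau\in\R .$$
Outside a compact set it coincides with the Legendrian line $\ell=\{y=\eps,\ z=\eps x\}$. Its front has two cusps, and has no crossing because $z$ increases. So $\zeta$ is $\ell$ with one zigzag inserted, and for small $\eps$ the zigzag lies over the interior of $Q$. The projection of $\zeta$ to the $(y,z)$--plane meets $Q$ in an embedded admissible arc, which dips once into the side $y<0$.

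\medskip\noindent
{\bf Step 3}\quad We move $c$ to the model. Inside $W$, the arc $c$ also crosses $\Gamma$ twice, dipping once into the side of $B$. Shrinking $B$ along $\gamma$ into $Q$ therefore gives an isotopy, supported in $W$ and preserving $\Gamma$, whose final map $h$ makes $h(c)\cap Q$ equal to the projection of $\zeta$. By Lemma \ref{finger}(2), $K$ is Legendrian isotopic to a knot which meets $F\times\R$ in a lift of some $h(c_r)$. The strip misses $W$, so this knot meets $Q\times\R$ exactly in a translate of $\zeta$. Replace that translate by the corresponding translate of $\ell$. We obtain a Legendrian knot $K'$ such that $K$ is Legendrian isotopic to $S_+K'$ or $S_-K'$.

The longitude of $K'$ is $\lambda'=\lambda+\mu$, and $p\lambda+t\mu=p\lambda'+(t-p)\mu$. Finally, an overtwisted disk disjoint from $K'$ would be disjoint from a small enough stabilization of $K'$ of either sign. By (L1) and (L3) there would then be one disjoint from $K$. So $M\setminus K'$ is tight.
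\end{proof}

\subsection{Cores of type $(1,1)$}

\begin{prop}\label{base}
The set $\K(1,1)$ has exactly one element.
\end{prop}

\begin{proof}
The standard unknot is one element. Let $(M,\xi,K)$ be any element. Since $p=1$, we have $M=S^3$, and $D$ is embedded. Thus $D\times\R\subset M$, and $\Gamma$ is a single arc which crosses $c=\bdry D_0=K$ twice. A small semicircle around one of the crossings is a finger. The Legendrian knot
$$U(\tau)=\bigl(\sin2\tau,\ \cos\tau,\ 2\sin\tau-\tfrac43\sin^3\tau\bigr)$$
lies in the box $[-2,2]^3$. Its projection to the $(y,z)$--plane is an embedded closed curve which crosses $y=0$ twice. Rescale the box by $(\eps x,\eps y,\eps^2z)$ so that it lies over a chart. An isotopy of $D$ preserving $\Gamma$ carries $c$ to the projection of the rescaled $U$, and this projection has $I=0$. So Lemma \ref{finger}(2) applies with $r=0$. After a Legendrian isotopy, $K$ is the image of $U$ under a contact embedding of $[-2,2]^3$. We may assume that the orientations agree, since $(x,y,z)\mapsto(-x,-y,z)$ maps $U$ to itself and reverses its direction.

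By (L1), an ambient contact isotopy moves this box, and $K$ with it, off any given disk. As $M\setminus K$ is tight, so is $M$. Theorem \ref{sphere} now determines $(M,\xi)$, and (L1) determines $K$.
\end{proof}

\section{Tight contact structures on $L(p,q)$ and $S^1\times D^2$}\label{counting}

We use the standard fact that a diffeomorphism of a solid torus which fixes the boundary is isotopic to the identity rel boundary. (Straighten a meridian disk and apply Cerf's theorem \cite{C}.)

\subsection{The upper bound}

\begin{prop}\label{upper}
$|\pi_0(\Tight(L(p,q)))|\leq|\K(p,p-q)|\leq(a_0-1)\cdots(a_k-1)$.
\end{prop}

\begin{proof}
Write $p=a_0q-q'$ with $0\leq q'<q$. Either $q/q'=[a_1,\dots,a_k]$, or $k=0$ and $(q,q')=(1,0)$. Proposition \ref{reglue} gives $|\K(p,p-q)|=|\K(q,p-q)|$, and
$$p-q=(a_0-2)q+(q-q').$$
By Proposition \ref{destab} and (L3), every element of $\K(q,p-q)$ is obtained from an element of $\K(q,q-q')$ by applying $S_+^iS_-^{a_0-2-i}$, for some $0\leq i\leq a_0-2$. Hence
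$$|\K(p,p-q)|\leq(a_0-1)\,|\K(q,q-q')| .$$
The second inequality follows by induction, ending with Proposition \ref{base}.

For the first, let $C\subset L(p,q)$ be a meridian circle of the surgery unknot, and let $\lambda_0$ be its Seifert longitude in $S^3$. The exterior of $C$ is a solid torus with meridian $p\lambda_0-q\mu$. Given a tight $\xi$, make $C$ Legendrian and stabilize it until $\lambda=\lambda_0-n\mu$ with $n\geq1$. It is then a core of type $(p,np-q)$. Destabilizing $n-1$ times gives a core of type $(p,p-q)$, and after an isotopy of $\xi$ this core is $C$ itself. In this way we choose an element of $\K(p,p-q)$ for each isotopy class.

If two classes receive the same element, they differ by an orientation-preserving diffeomorphism which preserves the oriented knot $C$. We may assume that it preserves a tube around $C$. On the boundary torus it fixes the class $\mu$. It also fixes $p\lambda_0-q\mu$ up to sign, and the sign is $+$ because the orientation of $C$ is preserved. So it acts trivially on the homology of the torus, and can be isotoped to the identity first on the torus and then on the two solid tori. The two classes therefore coincide.
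\end{proof}

\subsection{Legendrian surgeries}

The examples are those of \cite{Gi00,H}. As in \cite[Proposition 1.7]{Gi00}, we tell them apart as plane fields, which needs no gauge theory.

\begin{thm}[Eliashberg \cite{E90}, Gompf \cite{Go}]\label{stein}
Attach 2--handles to $B^4$ along a Legendrian link $\bigcup K_i$ in the standard $S^3$, with framings $tb(K_i)-1$. The result has a Stein structure whose first Chern class takes the value $\mathrm{rot}(K_i)$ on the class of the $i$th handle.
\end{thm}

The contact structure on the boundary is the result of {\it Legendrian surgery}. It is holomorphically fillable, and hence tight by the theorem of Gromov and Eliashberg \cite{Gr,E91}.

\begin{proof}[Proof of Theorem \ref{lens}]
Let $P$ be the 4--manifold given by a linear chain of unknots with framings $-a_0,\dots,-a_k$, so that $\bdry P=L(p,q)$. Realize the chain by Legendrian unknots with $tb=-1$. Given $b=(b_0,\dots,b_k)$ with $0\leq b_i\leq a_i-2$, stabilize the $i$th unknot $b_i$ times positively and $a_i-2-b_i$ times negatively. Theorem \ref{stein} gives a Stein structure on $P$ with $c_1=(2b_i-a_i+2)_i$ in $H^2(P)=\Z^{k+1}$, and a tight structure $\xi_b$ on $L(p,q)$.

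Suppose that $\xi_b$ and $\xi_{b'}$ are isotopic. Since $H^2(P)$ is torsion-free, the two $\mathrm{Spin}^c$ structures on $P$ differ by $b-b'$. They agree on the boundary, so $b-b'$ comes from $H^2(P,\bdry P)$, that is, it lies in the image of the intersection matrix:
$$b_i-b_i'=n_{i-1}-a_in_i+n_{i+1},\qquad n_i\in\Z,\quad n_{-1}=n_{k+1}=0 .$$
If the $n_i$ are not all zero, let $i$ be the first index at which $|n_i|$ takes its maximum $d\geq1$. Then
$$|b_i-b_i'|\geq a_id-(d-1)-d\geq a_i-1,$$
which is impossible. So $b=b'$. We have found $(a_0-1)\cdots(a_k-1)$ distinct isotopy classes, and by Proposition \ref{upper} there are no others.
\end{proof}

In particular, both inequalities in Proposition \ref{upper} are equalities:
\begin{equation}\label{exact}
|\K(p,p-q)|=(a_0-1)\cdots(a_k-1).
\end{equation}

\subsection{Solid tori}

To handle the boundary condition we use two more results of \cite{Gi91} on closed surfaces. First, the characteristic foliation determines the germ of the contact structure, up to an isotopy fixing the surface. Second, any foliation divided by the dividing set of a convex surface can be realized by an isotopy of the surface through surfaces transverse to the contact vector field.

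\begin{proof}[Proof of Theorem \ref{solid}]
Let $0<q^*\leq p$ be the inverse of $q$ modulo $p$, and put $n=p+q^*$. Reversing the continued fraction gives $p/q^*=[a_k,\dots,a_0]$, so $n/q^*=[a_k+1,a_{k-1},\dots,a_0]$. By (\ref{exact}),
$$|\K(n,p)|=|\K(n,n-q^*)|=(a_0-1)\cdots(a_{k-1}-1)\,a_k .$$
It remains to identify $\K(n,p)$ with $\pi_0(\Tight(V,\mathcal F))$.

On $\bdry V$ put $\lambda=(q,-p)$ and $\mu=(m-n\lambda)/p$. These are integral classes with $\lambda\cdot\mu=1$ and $m=n\lambda+p\mu$. The boundary of a tube $N\subset J$ as in (L2) is convex, with two dividing curves $z=0$ parallel to the contact longitude. Identify $\bdry V$ with $-\bdry N$ so that the classes $\lambda$ and $\mu$, the dividing sets, and the signs of the complementary annuli all match. By Giroux's second result we may choose $N$ so that its boundary foliation is $\mathcal F$.

Given a core of type $(n,p)$, remove the interior of a standard neighborhood $N$. The identification of the boundary with $\bdry V$ matches the meridians. It therefore extends to an identification of the exterior with $V$, unique up to isotopy rel boundary. By (L2) we get a well-defined map $\K(n,p)\to\pi_0(\Tight(V,\mathcal F))$.

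Its inverse is given by gluing $N$ back, which Giroux's first result allows. The complement of $K_0$ in $V\cup N$ is tight: the outward dilation, with its Hamiltonian cut off just outside $N$, pushes any compact subset of this complement into $V$.
\end{proof}

\section{Remarks and questions}

The reader of \cite{H} will recognize a run of consecutive destabilizations as a continued fraction block, and the relation $S_+S_-=S_-S_+$ as shuffling. Regluing changes the ambient manifold so that the next block also consists of stabilizations. This is why the definition of a core asks for tightness only on the complement of the knot.

That extra generality turns out to be empty. By (\ref{exact}), the injection in the proof of Proposition \ref{upper} is onto. Together with Propositions \ref{destab} and \ref{base}, this shows that every core lies in a tight manifold. For $p=1$ we recover, up to contactomorphism, the Eliashberg--Fraser classification \cite{EF} of Legendrian unknots in the standard $S^3$.

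\begin{quest}
The exterior of a Legendrian Hopf link is $T^2\times I$. Does the same algorithm, applied to one component, lead to an equally short classification there, including the structures which are not minimally twisting?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BE} {\bf K Baker}, {\bf J Etnyre}, {\it Rational linking and contact geometry}, Progr. Math. 296 (2012) 19--37

\bibitem{B} {\bf D Bennequin}, {\it Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983) 87--161

\bibitem{C} {\bf J Cerf}, {\it Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer (1968)

\bibitem{DG} {\bf F Ding}, {\bf H Geiges}, {\it A Legendrian surgery presentation of contact 3--manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004) 583--598

\bibitem{DG2} {\bf F Ding}, {\bf H Geiges}, {\it Neighbourhoods and isotopies of knots in contact 3--manifolds}, {\tt arXiv:1012.1721}

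\bibitem{ER} {\bf N\,M Eagles}, {\bf Z Rong}, {\it Invariants of Legendrian knots in thickened convex surfaces}, {\tt arXiv:2604.22053}

\bibitem{E89} {\bf Y Eliashberg}, {\it Classification of overtwisted contact structures on 3--manifolds}, Invent. Math. 98 (1989) 623--637

\bibitem{E90} {\bf Y Eliashberg}, {\it Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. 1 (1990) 29--46

\bibitem{E91} {\bf Y Eliashberg}, {\it Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. 151 (1991) 45--67

\bibitem{E92} {\bf Y Eliashberg}, {\it Contact 3--manifolds twenty years since J Martinet's work}, Ann. Inst. Fourier 42 (1992) 165--192

\bibitem{EF} {\bf Y Eliashberg}, {\bf M Fraser}, {\it Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009) 77--127

\bibitem{Et} {\bf J Etnyre}, {\it Tight contact structures on lens spaces}, Commun. Contemp. Math. 2 (2000) 559--577

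\bibitem{EH} {\bf J Etnyre}, {\bf K Honda}, {\it Knots and contact geometry I}, J. Symplectic Geom. 1 (2001) 63--120

\bibitem{FT} {\bf D Fuchs}, {\bf S Tabachnikov}, {\it Invariants of Legendrian and transverse knots in the standard contact space}, Topology 36 (1997) 1025--1053

\bibitem{Ge} {\bf H Geiges}, {\it An introduction to contact topology}, Cambridge University Press (2008)

\bibitem{GO} {\bf H Geiges}, {\bf S Onaran}, {\it Legendrian rational unknots in lens spaces}, J. Symplectic Geom. 13 (2015) 17--50

\bibitem{Gi91} {\bf E Giroux}, {\it Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991) 637--677

\bibitem{Gi00} {\bf E Giroux}, {\it Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000) 615--689

\bibitem{Go} {\bf R Gompf}, {\it Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998) 619--693

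\bibitem{Gr} {\bf M Gromov}, {\it Pseudo-holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985) 307--347

\bibitem{H} {\bf K Honda}, {\it On the classification of tight contact structures I}, Geom. Topol. 4 (2000) 309--368

\bibitem{H2} {\bf K Honda}, {\it 3--dimensional methods in contact geometry}, {\tt arXiv:math/0401169}

\bibitem{K} {\bf Y Kanda}, {\it The classification of tight contact structures on the 3--torus}, Comm. Anal. Geom. 5 (1997) 413--438

\bibitem{Min} {\bf H Min}, {\it The contact mapping class group and rational unknots in lens spaces}, {\tt arXiv:2207.03590}

\end{thebibliography}

\end{document}
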